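# On strong diamagnetism for the 3D Neumann Laplacian with variable magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest eigenvalue $\lambda(B)$ of the Neumann Laplacian with magnetic field $B\beta$ on a smooth bounded domain of $\mathbb R^3$. The field $\beta$ is smooth and has no zero, and no non-degeneracy is assumed. Let $mB$ be the leading term of $\lambda(B)$. We prove that $\lambda(B)-mB$ is uniformly Hölder continuous of exponent $2/3$ on $[0,\infty)$. We then show that $\lambda'(B)\to m$, unless the magnetic well carries a closed current with non-zero flux, running along field lines or along the set where the field is tangent to the boundary. In that case we give a bound on the oscillation of $\lambda'$, which is optimal for loops. We apply these results to the third critical field of superconductivity and to the helical fields of liquid crystals.

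## 1. Introduction and main results

Throughout, $\Omega\subset\mathbb R^3$ is a bounded smooth domain with inward unit normal $\nu$. We fix $A\in C^\infty(\overline\Omega,\mathbb R^3)$ and assume that $\beta=\operatorname{curl}A$ has no zero in $\overline\Omega$. For a real vector field $a$, set
$$Q_a(u)=\int_\Omega|(-i\nabla+a)u|^2dx,\qquad \lambda[a]=\min\{Q_a(u):u\in H^1(\Omega),\ \|u\|=1\}.$$
Our subject is the function $\lambda(B)=\lambda[BA]$. With $h=1/B$, the number $h^2\lambda(B)$ is the semi-classical eigenvalue studied by Raymond [19].

The normal state of a superconductor with parameter $\kappa$ in the applied field $H\beta$ is linearly stable exactly when $\lambda(\kappa H)\ge\kappa^2$. For the third critical field to be a single number at all large $\kappa$, the function $\lambda$ must therefore be eventually increasing. This property is called *strong diamagnetism*. The same question arises for liquid crystals [14]. In dimension three it has been approached through precise expansions of $\lambda(B)$, which need generic assumptions or symmetry. We treat variable fields without using such expansions.

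**The half-space model.** Consider a constant unit field making an angle $\theta\in[0,\pi/2]$ with the boundary of a half-space, and let $\sigma(\theta)$ be the bottom of the Neumann spectrum. The function $\sigma$ is continuous and strictly increasing, $\sigma(\pi/2)=1$, and $\Theta_0=\sigma(0)$ lies in $(\frac12,1)$; see [17, 8]. The local energy is
$$E(x)=|\beta(x)|\quad(x\in\Omega),\qquad E(x)=\sigma(\theta(x))|\beta(x)|\quad(x\in\partial\Omega),$$
where $|\beta|\sin\theta=|\beta\cdot\nu|$. It is lower semicontinuous on $\overline\Omega$. We set
$$m=\min_{\overline\Omega}E>0,\qquad \Sigma=\{E=m\},\qquad \Sigma_0=\{x\in\Sigma\cap\partial\Omega:\beta\cdot\nu=0\}.$$
We call $\Sigma$ the *well*, and we speak of the *surface regime* when $m<\min|\beta|$.

**The leading term.** We use the following result of Lu and Pan [17]; see also [8].

**Theorem 1.1.** *As $B\to\infty$, $\lambda(B)/B\to m$.*

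**Remark 1.2.**

1. Raymond [19] constructed three-term quasimodes at a non-degenerate boundary minimum with $0<\theta<\pi/2$. The eigenvalue expansion was proved in [1]. Non-degenerate interior wells are treated in [12].
2. An expansion in powers of $B$ with remainder $o(1)$ implies strong diamagnetism [7]. To our knowledge, this is the only route by which the property has been obtained for variable fields in dimension three.
3. For constant fields, Fournais and Helffer proved strong diamagnetism on all smooth planar domains [6]. They also proved it on generic three-dimensional domains [7], using the expansion of Helffer and Morame [13]. The ball is treated in [9], and the disc at every field strength in [15].
4. Fournais and Persson Sundqvist [10] found positive radial fields on the disc for which it fails. Some hypothesis is therefore needed.

**A law for the increments.** Our first result has no further hypothesis.

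**Theorem 1.3.** *There is a constant $C$, depending only on $\Omega$ and on a bound for $\|A\|_{C^2}$, such that*
$$|\lambda(B')-\lambda(B)-m(B'-B)|\le C|B'-B|^{2/3}\qquad\text{for all }B,B'\ge0.$$

In particular $\lambda(B')>\lambda(B)$ as soon as $B'-B>(C/m)^3$, so monotonicity can only fail over bounded distances. The case $B'=0$ gives the remainder $O(B^{2/3})$ in Theorem 1.1, whose upper half is in [4]. By [13], the exponent cannot be lowered.

**Main assumption and convergence of the slope.** A *circuit* is a finite $\mathbb R^3$-valued measure $J$ such that:

- $\operatorname{div}J=0$ in $\mathcal D'(\mathbb R^3)$;
- $J$ is carried by $(\Sigma\cap\Omega)\cup\Sigma_0$;
- $J$ is parallel to $\beta$ on $\Sigma\cap\Omega$, and tangent to $\partial\Omega$ on $\Sigma_0$.

Its *flux* is $\int A\cdot dJ$. The basic examples are a closed field line in $\Sigma\cap\Omega$ and a closed curve in $\Sigma_0$. We write $\lambda'_\pm$ for the one-sided derivatives of $\lambda$. Our main result is the following.

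**Theorem 1.4.** *If every circuit has zero flux, then $\lambda'_\pm(B)\to m$ as $B\to\infty$. In particular, $\lambda$ is strictly increasing for large $B$.*

**Corollary 1.5.** *Assume that $\Sigma\cap\Omega$ contains no complete field line. This is automatic in the surface regime, when $\Sigma$ is totally disconnected, and when $\beta$ is a gradient. Then $\lambda'_\pm(B)\to m$ in each of the following cases:*

1. *$\Sigma_0$ is empty or totally disconnected;*
2. *$\partial\Omega$ and $\beta$ are real analytic, and $A$ has zero circulation along every closed path in $\Sigma_0$.*

This covers every finite well, however degenerate. It also covers the setting of [19], where the field is transverse to the boundary on $\Sigma$, with an arbitrary set of minima.

**Wells that carry flux.** To a finite family of smooth real functions $(f_k,g_k)$ on $\overline\Omega$ we associate
$$R=\sum_kf_k\nabla g_k,\qquad e=\frac12\sum_k\big(|\nabla f_k|^2+|\nabla g_k|^2\big).\tag{1.1}$$
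The family is *admissible* if $\operatorname{curl}R=0$ on $\Sigma$ and $\int(A-R)\cdot dJ=0$ for every circuit $J$. Let $K\in[0,\infty]$ be the infimum of $\max_\Sigma e$ over admissible families. Under the hypothesis of Theorem 1.4 the zero family is admissible, so $K=0$.

**Theorem 1.6.** *We have*
$$m-K\le\liminf_{B\to\infty}\lambda'_+(B)\le\limsup_{B\to\infty}\lambda'_-(B)\le m+K.$$
*If $\Sigma$ lies in finitely many disjoint smooth simple closed curves $\gamma_i\subset\overline\Omega$, with lengths $L_i$ and fluxes $\Phi_i=\oint_{\gamma_i}A$, then*
$$K\le\max_i\frac{2\pi|\Phi_i|}{L_i^2}.$$

**Theorem 1.7.** *For every $\Phi>0$ there is a smooth field without zeros on a ball, whose well is a circle of length $L=2\pi$ and flux $\Phi$, such that*
$$\liminf_{B\to\infty}\lambda'_+=m-\frac{2\pi\Phi}{L^2},\qquad\limsup_{B\to\infty}\lambda'_-=m+\frac{2\pi\Phi}{L^2}.$$
*The circle can be taken in the interior, with $m=1$, or on the boundary, with $m=\Theta_0$ in the surface regime. If $2\pi\Phi>mL^2$, then $\lambda$ is not monotone on any half-line.*

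Thus both kinds of circuit can destroy strong diamagnetism. The hypothesis of Theorem 1.4 is nevertheless not necessary for each individual field. Lower-order terms may pin the ground state to part of a loop, as happens in [7].

**Two applications.** The Ginzburg–Landau energy is
$$\mathcal E_{\kappa,H}(\psi,a)=Q_{\kappa HA+a}(\psi)+\kappa^2\int_\Omega\Big(\frac12|\psi|^4-|\psi|^2\Big)dx+\int_{\mathbb R^3}|\operatorname{curl}a|^2dx,$$
where $\psi\in H^1(\Omega)$, $a\in\dot H^1(\mathbb R^3)$ and $\operatorname{div}a=0$. The superconducting phase is $\mathcal N(\kappa)=\{H>0:\inf\mathcal E_{\kappa,H}<0\}$.

**Corollary 1.8.** *Assume that $\Sigma$ has zero volume, as it does in the surface regime. For large $\kappa$ there are $H_-\le H_+$ with*
$$(0,H_-)\subset\mathcal N(\kappa)\subset(0,H_+),\qquad H_+-H_-\le C/\kappa.$$
*If $K<m$, in particular under the hypothesis of Theorem 1.4, then $\mathcal N(\kappa)$ is an interval for large $\kappa$.*

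The order $1/\kappa$ is optimal, by the examples of Theorem 1.7.

For $\tau>0$, let $\mathcal C_\tau$ be the family of helical fields obtained from $(\cos\tau x_3,\sin\tau x_3,0)$ by rotations of $\mathbb R^3$. They satisfy $\operatorname{curl}n=-\tau n$. The function $\mu_*(q)=\min_{n\in\mathcal C_\tau}\lambda[qn]$ governs the onset of the smectic phase in [14]; see also [11].

**Corollary 1.9.** *Assume that $\partial\Omega$ is real analytic or has positive Gaussian curvature. Let $\tau>0$ and $0<c<\Theta_0-\frac12$. There is $q_0$ such that, for all $n\in\mathcal C_\tau$ and $q'>q\ge q_0$,*
$$\lambda[q'n]-\lambda[qn]\ge c\tau(q'-q).$$
*In particular, $\mu_*$ is strictly increasing on $[q_0,\infty)$.*

We do not know whether the assumption on $\partial\Omega$ can be removed here.

**Ideas and organization of the paper.** The principle is to trade a change of $B$ for a deformation of the domain. Local dilations do this approximately and give Theorem 1.3. To reach the derivative we need a global flow, and circuits are the obstruction to finding one.

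Section 2 gives an averaging formula. It is a magnetic form of an argument of Lieb [16], and is related to the Lipschitz continuity of spectral edges [2, 5]. Section 3 introduces local coordinates and proves Theorem 1.3. Section 4 constructs the flow and the main trial state. The duality used there is that of Sullivan [20] and McDuff [18], and the final comparison with a parabola follows [6, 7]. Section 5 concludes the proofs of the spectral results, and Section 6 treats the applications.

## 2. A family of trial states

### 2.1 An averaging formula

In this subsection $\Omega$ may also be $\mathbb R^3$ or a half-space, and $\lambda[a]$ is then the bottom of the spectrum. Only the values of $a,f_k,g_k$ on the support of $u$ matter.

**Lemma 2.1.** *Let $u\in H^1(\Omega)$ have bounded support, and let $R$ and $e$ be given by (1.1). Then*
$$\lambda[a+R]\,\|u\|^2\le Q_a(u)+\int e|u|^2dx.\tag{2.1}$$

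*Proof.* First take one pair $(f,g)$. Let $\omega(s)=\pi^{-1/4}e^{-s^2/2}$, and put $u_p=e^{-ipg}\omega(f-p)u$ for $p\in\mathbb R$. With $s=f-p$,
$$(-i\nabla+a+f\nabla g)u_p=e^{-ipg}\Big[\omega(s)(-i\nabla+a)u+\big(s\omega(s)\nabla g-i\omega'(s)\nabla f\big)u\Big].$$
We have $\int\omega^2=1$, $\int s\omega^2=\int\omega\omega'=0$ and $\int s^2\omega^2=\int\omega'^2=\frac12$. Hence
$$\int|u_p(x)|^2dp=|u(x)|^2,\qquad\int Q_{a+R}(u_p)\,dp=Q_a(u)+\int e|u|^2dx.$$
By iteration, these identities hold for $N$ pairs with $p\in\mathbb R^N$. Now integrate $Q_{a+R}(u_p)\ge\lambda[a+R]\|u_p\|^2$ in $p$. ∎

Suppose that $R=\sum_{k=1}^3R_k\nabla y_k$, with $|\nabla y_k|\le2$ and $|\nabla R_k|\le L$ on $\operatorname{supp}u$. The choice $f_k=L^{-1/2}R_k$, $g_k=L^{1/2}y_k$ gives $e\le 8L$, so
$$\lambda[a+R]\,\|u\|^2\le Q_a(u)+8L\|u\|^2.\tag{2.2}$$
Taking $y_k=x_k$, we obtain
$$|\lambda(B')-\lambda(B)|\le C|B'-B|,\qquad\lambda(B)\le CB.\tag{2.3}$$

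### 2.2 The current of a ground state

Let $\psi$ be a normalized ground state for $BA$. It is smooth on $\overline\Omega$. Set
$$j_\psi(R)=2\operatorname{Re}\int_\Omega\overline\psi\,R\cdot(-i\nabla+BA)\psi\,dx,$$
so that $Q_{BA+\varepsilon R}(\psi)=\lambda(B)+\varepsilon j_\psi(R)+\varepsilon^2\|R\psi\|^2$.

The function $\lambda(B)-B^2\|A\|_\infty^2$ is an infimum of concave functions, hence concave. So $\lambda'_\pm$ exist, and they are limits of $\lambda'$ along points of differentiability. Moreover
$$\lambda'_+(B)\le j_\psi(A)\le\lambda'_-(B).\tag{2.4}$$
To estimate $\lambda'_\pm$, it therefore suffices to estimate $j_\psi(A)$ for all ground states.

**Lemma 2.2.** *If $R$ and $e$ are given by (1.1), then $|j_\psi(R)|\le\int e|\psi|^2$. In particular, $|j_\psi(R)|\le C\|R\|_{C^1}$ for every smooth $R$, uniformly in $B$.*

*Proof.* Apply (2.1) with $a=BA-\varepsilon R$ and the pairs $(\operatorname{sgn}(\varepsilon)|\varepsilon|^{1/2}f_k,\ |\varepsilon|^{1/2}g_k)$. This gives
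$$0\le-\varepsilon j_\psi(R)+\varepsilon^2\|R\psi\|^2+|\varepsilon|\int e|\psi|^2.$$
Divide by $|\varepsilon|$ and let $\varepsilon\to0^\pm$. The last assertion follows as in (2.2). ∎

## 3. Local coordinates and dilations

### 3.1 Charts and a partition of unity

For $0<\ell\le\ell_0(\Omega)$, choose smooth functions $\chi_j$ with
$$\sum_j\chi_j^2=1,\qquad\sum_j|\nabla\chi_j|^2\le C\ell^{-2}\qquad\text{on }\overline\Omega.$$
We take them supported in balls $U_j=B(x_j,r_j)$ of bounded overlap, with $r_j\le\ell$, such that either $x_j\in\partial\Omega$ or $B(x_j,2r_j)\subset\Omega$. The IMS formula gives
$$\sum_jQ_a(\chi_ju)\le Q_a(u)+C\ell^{-2}\|u\|^2.\tag{3.1}$$

For an interior ball we use the chart $\Psi(y)=x_j+y$. For a boundary ball we write $\partial\Omega$ as a graph over its tangent plane and use
$$\Psi(y)=x_j+O\big(y_1,y_2,y_3+w(y_1,y_2)\big),\qquad y_3>0,$$
where $O$ is a rotation, $w(0)=0$ and $\nabla w(0)=0$. These charts preserve volume, and their derivatives are bounded uniformly in $j$ and $\ell$.

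If $u$ is supported in $U_j$, put $\tilde u=u\circ\Psi$ and $\tilde A=\Psi^*A$. Then
$$Q_{BA}(u)=\int\big|(-i\nabla+B\tilde A)\tilde u\big|^2_{M(y)}\,dy,\tag{3.2}$$
where $|z|_M^2=Mz\cdot\bar z$, $M=(D\Psi^TD\Psi)^{-1}$ and $M(0)=I$.

### 3.2 Proof of Theorem 1.3

Let $B>0$ and $B'=B+\varepsilon=t^2B$, with $\frac12\le t\le2$. Apply (3.1) to a ground state for $BA$. We obtain a normalized $u$, supported in one ball $U_j$, with
$$Q_{BA}(u)\le\lambda(B)+C\ell^{-2}.$$

Dilations preserve the half-space, so we may set
$$\tilde v(y)=t^{3/2}\tilde u(ty),\qquad\tilde a(y)=Bt\tilde A(ty).$$
Let $v$ and $a$ be the corresponding function and potential in $\Omega$, with $v$ extended by zero. Then $\|v\|=1$, and
$$Q_a(v)=t^2\int\big|(-i\nabla+B\tilde A)\tilde u\big|^2_{M(y/t)}\,dy\le t^2\big(1+C|t-1|\ell\big)Q_{BA}(u).$$

In the chart, the potential $R=B'A-a$ has components $R_k=B'\tilde A_k(y)-Bt\tilde A_k(ty)$. On the support of $\tilde v$,
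$$|\nabla_yR_k|=B'\big|(\nabla\tilde A_k)(y)-(\nabla\tilde A_k)(ty)\big|\le CB'|t-1|\ell\le C|\varepsilon|\ell.$$
By (2.2), $\lambda(B')\le Q_a(v)+C|\varepsilon|\ell$. Since $\lambda(B)\le CB$ and $|t-1|\le C|\varepsilon|/B$, it follows that
$$\lambda(B')\le\frac{B'}B\lambda(B)+C\big(\ell^{-2}+|\varepsilon|\ell\big).$$
We choose $\ell=\ell_0(1+|\varepsilon|)^{-1/3}$ and write $r(B)=\lambda(B)-mB$. Then
$$r(B')\le\frac{B'}Br(B)+C(1+|B'-B|)^{2/3}\qquad\text{if }\frac14\le\frac{B'}B\le4.\tag{3.3}$$

Apply (3.3) to the pairs $(B,2B)$ and $(2B,B)$. For $B\ge1$ this gives
$$\Big|\frac{r(2B)}{2B}-\frac{r(B)}B\Big|\le CB^{-1/3}.$$
Summing along the sequence $2^kB$ and using Theorem 1.1, we get $|r(B)|\le CB^{2/3}$. By (2.3), this also holds for $B\le1$.

This bound proves the theorem when $B'/B\notin[\frac14,4]$. Estimate (2.3) proves it when $|\varepsilon|\le1$. In the remaining case, (3.3) gives
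$$r(B')-r(B)\le C|\varepsilon|B^{-1/3}+C|\varepsilon|^{2/3}\le C|\varepsilon|^{2/3},$$
and we may exchange $B$ and $B'$. All constants depend only on $\Omega$ and on a bound for $\|A\|_{C^2}$. ∎

### 3.3 Localization

**Lemma 3.1.** *If $u\in H^1(\Omega)$ is supported in $U_j$, then $Q_{BA}(u)\ge B(E(x_j)-C\ell)\|u\|^2$.*

*Proof.* Let $\tilde A^1$ be the Taylor polynomial of degree one of $\tilde A$ at $0$. On the flat space or half-space, the bottom of the spectrum for $B\tilde A^1$ is $BE(x_j)$. Apply (2.2) there, with $a=B\tilde A$, $R=B(\tilde A^1-\tilde A)$ and $L=CB\ell$. Then use (3.2) and $M\ge1-C\ell$. ∎

Let $V$ be a neighborhood of $\Sigma$. Since $E$ is lower semicontinuous, there is $c_V>0$ such that, for all small $\ell$ and all $u$,
$$c_V\int_{\Omega\setminus V}|u|^2\le\sum_j\big(E(x_j)-m\big)\|\chi_ju\|^2.\tag{3.4}$$

For Corollary 1.9 we need to let the potential vary. From now on, $A_n$ are smooth potentials with $A_n\to A$ in $C^2$, $B_n\to\infty$, and $\psi_n$ is a normalized ground state for $B_nA_n$. The set $\Sigma$, the circuits, and the numbers $m$ and $K$ always refer to $A$. The local energies of $A_n$ converge uniformly to $E$, so their minima $m_n$ converge to $m$.

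**Lemma 3.2.** *For every $F\in C(\overline\Omega,\mathbb R)$, we have $\limsup\int F|\psi_n|^2\le\max_\Sigma F$.*

*Proof.* By Theorem 1.3, $\lambda[B_nA_n]=(m+o(1))B_n$. For fixed $\ell$, (3.1) and Lemma 3.1 give
$$\sum_j(E(x_j)-m)\|\chi_j\psi_n\|^2\le C\ell+o(1).$$
Use (3.4), let $n\to\infty$, and then let $\ell\to0$. The mass of $\psi_n$ outside any neighborhood of $\Sigma$ tends to zero, and the claim follows. ∎

**Lemma 3.3.** *For every smooth $R$ there is $C_R$ such that, for all smooth $a$, all normalized $u$ and all $|\varepsilon|\ge1$,*
$$\lambda[a+\varepsilon R]\le Q_a(u)+C|\varepsilon|\int|\operatorname{curl}R|\,|u|^2+C_R|\varepsilon|^{2/3}.$$

*Proof.* Let $p_j$ be a quadratic polynomial whose Hessian is the symmetric part of $DR(x_j)$. On $U_j\cap\Omega$,
$$|D(R-\nabla p_j)|\le|\operatorname{curl}R(x_j)|+C_R\ell.$$
By gauge invariance, $\lambda[a+\varepsilon R]=\lambda[a+\varepsilon(R-\nabla p_j)]$. Apply (2.2) to $\chi_ju$, and replace $|\operatorname{curl}R(x_j)|$ by $|\operatorname{curl}R(x)|+C_R\ell$. Then sum over $j$, use (3.1), and take $\ell=\ell_0|\varepsilon|^{-1/3}$. ∎

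## 4. Construction of the main trial state

### 4.1 Choice of a flow

**Lemma 4.1.** *Let $A'$ be a smooth field with $\int A'\cdot dJ=0$ for every circuit $J$, and let $\delta>0$. There are a smooth function $\xi$ and a smooth field $X$ on $\overline\Omega$, with $X$ tangent to $\partial\Omega$, such that*
$$|A'-\beta\times X-\nabla\xi|\le\delta\quad\text{on }\Sigma.$$

*Proof.* The restrictions of the fields $\beta\times X+\nabla\xi$ form a subspace of $C(\Sigma,\mathbb R^3)$. By the Hahn–Banach theorem, it suffices to show that every measure $J$ annihilating this subspace is a circuit. Write $J=T|J|$ with $|T|=1$. Testing against gradients gives $\operatorname{div}J=0$.

Let $d$ be the distance to $\partial\Omega$, let $\zeta$ be smooth, and take $\varrho\in C_c^\infty(\mathbb R)$ with $\varrho'(0)=1$. As $\eta\to0$, the gradients of $\eta\zeta\varrho(d/\eta)$ converge boundedly and pointwise to $\zeta\nu\mathbf 1_{\partial\Omega}$. Hence $T\cdot\nu=0$, $|J|$-almost everywhere on $\partial\Omega$.

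We also have $\int X\cdot(T\times\beta)\,d|J|=0$ for all $X$ tangent to the boundary. Fields supported in $\Omega$ give $T\times\beta=0$ almost everywhere in $\Omega$. General fields then show that $T\times\beta$ is normal almost everywhere on $\partial\Omega$. There we find
$$0=(T\times\beta)\times\nu=\beta\,(T\cdot\nu)-T\,(\beta\cdot\nu)=-T\,(\beta\cdot\nu).$$
So the boundary part of $J$ is carried by $\Sigma_0$, and $J$ is a circuit. ∎

### 4.2 Transport of a ground state

Fix $\varepsilon\in\mathbb R$ and smooth $R,\xi,X$, with $X$ tangent to $\partial\Omega$. The flow $\varphi_s$ of $X$ consists of diffeomorphisms of $\overline\Omega$. For a normalized ground state $\psi$ for $BA$, set
$$A'=A-R,\qquad S=A'-\beta\times X-\nabla\xi,\qquad\xi'=\xi-A\cdot X,$$
$$v_\varepsilon=e^{-i\varepsilon\xi'}\,\psi\circ\varphi_{\varepsilon/B}.$$

**Lemma 4.2.** *As $B\to\infty$, uniformly for $A$ bounded in $C^2$,*
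$$Q_{BA+\varepsilon A'}(v_\varepsilon)-\lambda(B)\|v_\varepsilon\|^2=\varepsilon j_\psi(A')+\varepsilon^2\int|S|^2|\psi|^2+O(B^{-1/2}).$$

*Proof.* Call the left-hand side $F(\varepsilon)$. The function $\varepsilon\mapsto Q_{BA}(v_\varepsilon)-\lambda(B)\|v_\varepsilon\|^2$ is smooth and non-negative, and it vanishes at $0$. Its derivative at $0$ is therefore zero, and so $F'(0)=j_\psi(A')$.

Put $s=\varepsilon/B$ and regard potentials as one-forms. Then
$$\varphi_{-s}^*\big(BA+\varepsilon A'-\varepsilon\nabla\xi'\big)=BA+\varepsilon S_s,\qquad S_s=\frac{\varphi_{-s}^*A-A}s+\varphi_{-s}^*(A'-\nabla\xi').$$
Cartan's formula reads $\mathcal L_XA=\beta\times X+\nabla(A\cdot X)$, so $S_0=S$. Both $S_s$ and $\partial_sS_s$ are bounded in terms of $\|A\|_{C^2}$.

Write $P=-i\nabla+BA$ and change variables by $\varphi_s$. This gives
$$F(\varepsilon)=\int_\Omega\Big(|P\psi+\varepsilon S_s\psi|^2_{M_s}-\lambda(B)w_s|\psi|^2\Big)dx=I_0(s)+\varepsilon I_1(s)+\varepsilon^2I_2(s).$$
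Here the matrix $M_s$ and the weight $w_s$ depend only on $X$. They are smooth in $s$, with $M_0=I$ and $w_0=1$. The terms $I_0,I_1,I_2$ come from expanding the square. Since $\|P\psi\|^2=\lambda(B)\le CB$,
$$I_0(0)=0,\qquad|I_0''|\le CB,\qquad|I_1'|\le CB^{1/2},\qquad|I_2'|\le C.$$
Taylor's formula now gives
$$F(\varepsilon)=\varepsilon\big(B^{-1}I_0'(0)+I_1(0)\big)+\varepsilon^2I_2(0)+O(B^{-1/2}).$$
The coefficient of $\varepsilon$ is $F'(0)$, and $I_2(0)=\int|S|^2|\psi|^2$. ∎

### 4.3 The limit of the current

**Proposition 4.3.** *Let $A_n,B_n,\psi_n$ be as in Section 3.3. Let $R$ be smooth, with $\operatorname{curl}R=0$ on $\Sigma$ and $\int(A-R)\cdot dJ=0$ for every circuit $J$. Then*
$$j_{\psi_n}(A_n-R)\to m.$$
*Consequently $\limsup|j_{\psi_n}(A_n)-m|\le K$.*

*Proof.* Fix $\delta>0$ and $|\varepsilon|\ge1$. Choose $X$ and $\xi$ by Lemma 4.1 applied to $A-R$. Let $v_n$ be the state of Lemma 4.2 built from $\psi_n$ and $A_n$, and let $S_n$ be the corresponding field. Write $d_n=j_{\psi_n}(A_n-R)$. This sequence is bounded, by Lemma 2.2.

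The fields $S_n$ converge uniformly to a field of modulus at most $\delta$ on $\Sigma$. Also $\varphi_{\varepsilon/B_n}$ tends to the identity in $C^1$. By Lemma 3.2,
$$\|v_n\|\to1,\qquad\limsup\int|S_n|^2|\psi_n|^2\le\delta^2,\qquad\int|\operatorname{curl}R|\,|v_n|^2\to0.$$
Apply Lemma 3.3 with $a=B_nA_n+\varepsilon(A_n-R)$ and $u=v_n/\|v_n\|$, and then Lemma 4.2. We obtain
$$\lambda[(B_n+\varepsilon)A_n]-\lambda[B_nA_n]\le\varepsilon d_n+\delta^2\varepsilon^2+C_R|\varepsilon|^{2/3}+o(1).$$
By Theorem 1.3, the left-hand side is at least $m_n\varepsilon-C|\varepsilon|^{2/3}$. Using both signs of $\varepsilon$, we find
$$\limsup|d_n-m|\le\delta^2|\varepsilon|+(C+C_R)|\varepsilon|^{-1/3}.$$
The constants $C$ and $C_R$ do not depend on $\delta$. Letting $\delta\to0$ and then $|\varepsilon|\to\infty$ gives $d_n\to m$.

If $R$ comes from an admissible family, Lemmas 2.2 and 3.2 give $\limsup|j_{\psi_n}(R)|\le\max_\Sigma e$. The last assertion follows by taking the infimum over such families. ∎

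Take $A_n=A$. In view of Section 2.2, this proves Theorem 1.4 and the first assertion of Theorem 1.6.

## 5. Circuits

### 5.1 Wells contained in a graph

By a *finite graph* we mean a compact set $\mathcal G$ that is the disjoint union of finitely many vertices and finitely many edges. Each edge is a smooth embedded open arc of finite length whose two ends converge to vertices. A compact real analytic set of dimension at most one is a finite graph [3].

**Lemma 5.1.** *Let $J$ be a divergence-free measure supported in a finite graph $\mathcal G$. If a continuous field $A'$ has zero circulation along all closed paths of $\mathcal G$, then $\int A'\cdot dJ=0$.*

*Proof.* Test $\operatorname{div}J=0$ against functions that vanish on an edge and have prescribed normal derivatives there. This shows that $J$ is tangent to the edge. Testing against functions of arclength then shows that $J$ is a constant multiple of the unit tangent times arclength on each edge. Testing against $\eta\zeta((x-x_0)/\eta)$, with $\zeta\in C_c^\infty(\mathbb R^3)$ and $\eta\to0$, shows that $J$ has no atom at a vertex $x_0$.

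Thus $\int A'\cdot dJ$ depends only on the integrals of $A'$ along the edges. By hypothesis these agree with the edge integrals of some smooth gradient, and $J$ annihilates gradients. ∎

**Lemma 5.2.** *Let $\Sigma$ lie in a finite graph $\mathcal G\subset\overline\Omega$. Let $f_k,g_k$ be finitely many continuous functions on $\mathcal G$, Lipschitz in arclength on each edge. Assume that $\oint\sum_kf_k\,dg_k=\oint A$ along every closed path of $\mathcal G$. Then*
$$K\le\operatorname*{ess\,sup}_{\mathcal G}\ \frac12\sum_k(f_k'^2+g_k'^2).$$

*Proof.* On each edge, reparametrize the functions so that they are constant near the ends, with the same end values, and then mollify them. The supremum increases, and the edge integrals of $\sum f_k\,dg_k$ change, by arbitrarily small amounts. Restore these integrals exactly by adding one more pair, compactly supported in the open edges. It can be taken to be a fixed pair on each edge times the square root of the defect, up to sign, so its derivatives are arbitrarily small.

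Extend all the functions to a neighborhood of $\mathcal G$, as constants near the vertices and as constants on the normal discs along the edges. Cut them off away from $\mathcal G$. Then $\nabla f_k\times\nabla g_k=0$ near $\mathcal G$, while $|\nabla f_k|=|f_k'|$ and $|\nabla g_k|=|g_k'|$ on $\mathcal G$. By Lemma 5.1 the family is admissible. ∎

**End of the proof of Theorem 1.6.** On $\gamma_i$, with arclength $s$, take
$$f=c\cos\frac{2\pi s}{L_i},\qquad g=\operatorname{sgn}(\Phi_i)\,c\sin\frac{2\pi s}{L_i},\qquad\pi c^2=|\Phi_i|.$$
Then $\oint f\,dg=\Phi_i$ and $\frac12(f'^2+g'^2)=2\pi|\Phi_i|/L_i^2$. Apply Lemma 5.2. ∎

### 5.2 Proof of Corollary 1.5

We have $|\beta|=m$ on the closure of $\Sigma\cap\Omega$, and $|\beta|=m/\Theta_0$ on $\Sigma_0$. These two compact sets are disjoint. So the two corresponding parts of a circuit are separately divergence-free.

The interior part has the form $\beta\mu$, where $\mu$ is a signed measure. Extend $\beta$ to a smooth compactly supported field on $\mathbb R^3$. The equation $\operatorname{div}(\beta\mu)=0$ says that $\mu$ is invariant under the flow of $\beta$, so $\operatorname{supp}\mu$ is a union of complete orbits.

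At a boundary point of $\operatorname{supp}\mu$ we would have $\sigma(\theta)m\ge m$. The field would be normal there, and the orbit would leave $\overline\Omega$. Thus $\operatorname{supp}\mu\subset\Sigma\cap\Omega$, and $\mu=0$ by hypothesis. Note that if $\beta=\nabla U$, then $U$ grows at the constant rate $m^2$ along an orbit in $\Sigma\cap\Omega$, so no such orbit is complete.

Now let $J$ be a circuit supported in $\Sigma_0$. In case 1, let $\zeta$ be smooth and locally constant near $\Sigma_0$. Then
$$\int\zeta\,dJ_k=\int\nabla(\zeta x_k)\cdot dJ=0.$$
Such functions are dense in $C(\Sigma_0)$, so $J=0$.

In case 2, the set $\Sigma_0=\{x\in\partial\Omega:\beta\cdot\nu=0,\ \Theta_0^2|\beta|^2=m^2\}$ is analytic. It is the disjoint union of a finite graph and of some components of $\partial\Omega$. Lemma 5.1 applies on the graph. On each of these components the tangential part of $A$ is a gradient, and $J$ is tangent. Hence the flux of $J$ is zero, and Theorem 1.4 applies. ∎

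### 5.3 Proof of Theorem 1.7

Use cylindrical coordinates $(\rho,\vartheta,z)$ and put $\alpha=\Phi/2\pi$. Choose smooth functions $a(\rho)$ and $b(\rho,z)$ with
$$a=\rho^2\ \ (\rho\le\tfrac14),\qquad a=\alpha\ \ (\rho\ge\tfrac12),$$
$$b=0\ \ (\rho\le\tfrac18),\qquad b=1+(\rho-1)^2+z^2\ \ (\rho\ge\tfrac14).$$
Set
$$A=a(\rho)\nabla\vartheta-\Big(\int_0^\rho b(\rho',z)\,d\rho'\Big)e_z,\qquad\text{so that}\qquad\beta=\frac{a'(\rho)}\rho e_z+b\,e_\vartheta.$$
Then $|\beta|\ge1$, with equality only on the circle $\gamma=\{\rho=1,z=0\}$. This circle is a field line, and $\oint_\gamma A=\Phi$.

If $\Omega=B(0,2)$, then $|\beta|\ge2$ on $\partial\Omega$. Since $2\Theta_0>1$, we get $m=1$ and $\Sigma=\gamma$. If $\Omega=B(0,1)$, then $\gamma$ is the equator, $m=\Theta_0$, and again $\Sigma=\gamma$. In both cases $2\pi\Phi/L^2=\alpha$.

By rotational symmetry, for every $B$ there is a ground state $\psi=e^{-ik\vartheta}u(\rho,z)$ with $k=k(B)\in\mathbb Z$. Let $R=\alpha\zeta(\rho)\nabla\vartheta$, where $\zeta$ is smooth, vanishes for $\rho\le\frac12$, and equals $1$ near $\rho=1$. By Lemma 5.1 and Proposition 4.3, $j_\psi(A-R)\to m$. A direct computation gives
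$$j_\psi(R)=2\alpha(\alpha B-k)\int\zeta\rho^{-2}|\psi|^2dx,$$
and the integral tends to $1$ by Lemma 3.2.

Theorem 1.6 and (2.4) give $|j_\psi(R)|\le\alpha+o(1)$. Therefore
$$|\alpha B-k|\le\tfrac12+o(1),\qquad j_\psi(A)=m+2\alpha(\alpha B-k)+o(1).\tag{5.1}$$
Fix $\eta\in(-\frac12,\frac12)$ and take $\alpha B=N+\eta$, with $N$ a large integer. Then $k=N$, and $j_\psi(A)\to m+2\alpha\eta$. Letting $\eta\to\pm\frac12$ and using (2.4) and Theorem 1.6, we obtain the two stated equalities.

If $\alpha>m$, then (5.1) shows that $\lambda$ is strictly decreasing on intervals of a fixed length that go to infinity. Since $\lambda(B)\to\infty$, it is not monotone on any half-line. ∎

## 6. The critical fields

### 6.1 Superconductivity

The following proposition adapts to variable fields an argument of Fournais and Helffer [7].

**Proposition 6.1.** *If $\Sigma$ has zero volume, then $\mathcal N(\kappa)=\{H>0:\lambda(\kappa H)<\kappa^2\}$ for large $\kappa$.*

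*Proof.* If $\lambda(\kappa H)<\kappa^2$, a small multiple of a ground state, with $a=0$, has negative energy.

Conversely, suppose that along a sequence $\kappa\to\infty$ we have $\lambda(B)\ge\kappa^2$, where $B=\kappa H$, and $\mathcal E_{\kappa,H}(\psi,a)<0$. Then $B\to\infty$. Write
$$n_p=\|\psi\|_{L^p},\qquad c=\|\operatorname{curl}a\|=\|\nabla a\|,\qquad D=\tfrac12\kappa^2n_4^4+c^2.$$
We have $Q_{BA+a}(\psi)+D<\kappa^2n_2^2$. Since $n_2\le Cn_4$, it follows that $n_4\le C$ and $c\le C\kappa$. Sobolev's inequality gives $\|a\psi\|\le Ccn_4$, so
$$\kappa n_2\le Q_{BA}(\psi)^{1/2}\le\kappa n_2-\frac D{2\kappa n_2}+Ccn_4.$$
Thus $c>0$, and $\sqrt2\,\kappa cn_4^2\le D\le C\kappa cn_2n_4$. Hence
$$n_4\le Cn_2.\tag{6.1}$$

We show that $\psi/n_2$ concentrates on $\Sigma$. Let $a_j$ be the mean of $a$ over $U_j$. The Poincaré–Sobolev inequality gives $\|a-a_j\|_{L^4(U_j)}\le C\ell^{1/4}\|\nabla a\|_{L^2(U_j)}$. With (6.1), we get
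$$\sum_j\|(a-a_j)\chi_j\psi\|^2\le C\ell^{1/2}c^2n_4^2\le C\ell^{1/2}\kappa^2n_2^2.$$
Now use (3.1) and $\kappa^2\le\lambda(B)=(m+o(1))B$. For fixed $\ell$,
$$\sum_jQ_{BA+a_j}(\chi_j\psi)\le\big(m+C\ell^{1/4}+o(1)\big)Bn_2^2.$$
The constants $a_j$ are removed by a change of gauge. Lemma 3.1 and (3.4) then give $\int_{\Omega\setminus V}|\psi|^2=o(n_2^2)$ for every neighborhood $V$ of $\Sigma$. Therefore
$$n_2^2\le|V|^{1/2}n_4^2+o(n_2^2).$$
This contradicts (6.1) when $|V|$ is small. ∎

**Proof of Corollary 1.8.** Let
$$B_-=\inf\{B:\lambda(B)\ge\kappa^2\},\qquad B_+=\sup\{B:\lambda(B)<\kappa^2\},\qquad H_\pm=B_\pm/\kappa.$$
The two inclusions follow from Proposition 6.1. Since $\lambda(B_\pm)=\kappa^2$, Theorem 1.3 gives $B_+-B_-\le(C/m)^3$. If $K<m$, then $\lambda$ is eventually strictly increasing by Theorem 1.6, so $B_-=B_+$ for large $\kappa$. ∎

In the examples of Section 5.3 with $\alpha>m$, let $\kappa^2$ be the value of $\lambda$ at the midpoint of one of the intervals of decrease. Then $B_+-B_-$ is at least the length of that interval. So the order $1/\kappa$ is attained along a sequence.

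### 6.2 Liquid crystals

**Proof of Corollary 1.9.** Let $A=n\in\mathcal C_\tau$, so that $\beta=-\tau n$. By Stokes' formula, $n\cdot\nu$ vanishes somewhere on $\partial\Omega$. Hence
$$m=\Theta_0\tau,\qquad\Sigma=\{x\in\partial\Omega:n\cdot\nu=0\}.$$

We first check that $\Sigma$ is a finite graph. The integral curves of $n$ are straight lines, so $n\cdot\nu$ cannot vanish on a whole component of $\partial\Omega$. If $\partial\Omega$ is analytic, $\Sigma$ is therefore a compact analytic set of dimension at most one.

Suppose instead that the curvature is positive. Since $(n\cdot\nabla)n=0$, the derivative of $n\cdot\nu$ along $n$ at a point of $\Sigma$ is, up to sign, the second fundamental form evaluated on $n$. It is non-zero, so $\Sigma$ is a compact smooth curve.

After a rotation, $n=f_1\nabla g_1+f_2\nabla g_2$, where
$$f_1=\tau^{-1/2}\cos\tau x_3,\quad g_1=\tau^{1/2}x_1,\qquad f_2=\tau^{-1/2}\sin\tau x_3,\quad g_2=\tau^{1/2}x_2.$$
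Along any curve parametrized by arclength,
$$\frac12\sum_k(f_k'^2+g_k'^2)=\frac\tau2\big(x_1'^2+x_2'^2+x_3'^2\big)=\frac\tau2.$$
By Lemma 5.2, $K\le\tau/2$.

If the corollary were false, there would be $n_i\in\mathcal C_\tau$ and points $q_i\to\infty$ at which $q\mapsto\lambda[qn_i]$ is differentiable with derivative less than $c\tau$. The family $\mathcal C_\tau$ is compact in $C^2(\overline\Omega)$, so we may assume that $n_i$ converges to some $n\in\mathcal C_\tau$. Proposition 4.3 and (2.4) would then give $c\tau\ge m-K\ge(\Theta_0-\frac12)\tau$, a contradiction. Taking the minimum over $n$ gives the assertion on $\mu_*$. ∎
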